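\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Ancient noncollapsed flows via a Liouville argument]{Classifying noncompact ancient noncollapsed flows by a Liouville argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brendle and Choi that a noncompact ancient noncollapsed mean curvature flow in $\R^3$ is a plane, a cylinder or the bowl. One explicit barrier allows us to blow down derivatives of the arrival time. Doing this twice gives translation invariance and rotational symmetry. The proof uses no rate of convergence to the cylinder, no neck theorem, no Harnack inequality and no classification of translators. It also shows that in every dimension a noncompact ancient noncollapsed flow splits off a line or translates.
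\end{abstract}

\maketitle

\section{Introduction}

Let $M_t=\partial K_t$, $t\in(-\infty,T)$, be a smooth, properly embedded, mean convex mean curvature flow. It is \emph{noncollapsed} if, for some $\alpha>0$, every $p\in M_t$ is touched by a ball inside $K_t$ and by a ball outside $K_t$, both of radius at least $\alpha/H(p,t)$. It is \emph{noncompact} if the surfaces $M_t$ are noncompact. The \emph{bowl} is the rotationally symmetric entire graph that moves by translation \cite{AW}.

\begin{theorem}[Brendle--Choi \cite{BC1}]\label{main}
Any noncompact ancient noncollapsed flow in $\R^3$ is, up to scaling and rigid motion, the static plane, the round shrinking cylinder, or the bowl.
\end{theorem}

\subsection*{Previous proofs}
For translators the theorem is due to Wang \cite{Wa} and Haslhofer \cite{Has}. The proof of Brendle and Choi has three parts: a decay rate towards the cylinder, obtained from the shrinker barriers of \cite{ADS} and a Merle--Zaag type analysis \cite{MZ}; a neck improvement theorem; and a study of rotationally symmetric flows.

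Choi and Haslhofer \cite{CH2} gave a short deduction of Theorem \ref{main} from three substantial results: the fine neck theorem of \cite{CHH}, which refines that decay rate; Hamilton's Harnack inequality with its rigidity case \cite{Ham}; and the uniqueness theorem of \cite{Has}. Bamler and Lai \cite{BL1,BL2}, and then Choi and Haslhofer \cite{CH3}, instead compare the flow with a best fitting bowl. Their proofs rest on the PDE--ODI principle and on the fine neck expansion, respectively. Like \cite{CHH}, they also cover asymptotically cylindrical flows that are not assumed mean convex, which we do not treat. All these proofs of Theorem \ref{main} start with a quantitative analysis of the nonlinear flow near the cylinder.

\subsection*{What is new}
We show that this analysis can be omitted. We use only the basic facts (F1)--(F3) below, which are also the starting point of \cite{BC1,CH2}, together with the existence of the bowl and textbook linear theory.

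Let $u$ be the arrival time. Its derivatives along Killing fields solve an exact linear equation $Lw=0$. The key step, Lemma \ref{noncon}, says that at large scales a solution of this equation cannot concentrate near the axis of the asymptotic cylinder. The proof is one application of the maximum principle, and it needs no knowledge of the position, size or shape of the cap. As a result, solutions of polynomial growth have nontrivial blow-downs, and these solve the heat equation on the exact cylinder. The derivative of $u$ along the axis is nonnegative and grows at most linearly. It must then be constant, because an affine function that is bounded below is constant. The same blow-down, applied to the angular derivative of $u$, gives rotational symmetry.

The argument does not depend on the dimension, and in Section \ref{higher} it gives the following.

\begin{theorem}\label{general}
Consider a nonflat noncompact ancient noncollapsed flow in $\R^{n+1}$, $n\ge2$.
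\begin{enumerate}
\item[(a)] The flow splits off a line or is a translator.
\item[(b)] If it is uniformly two-convex, it is a round shrinking $S^{n-1}\times\R$ or the bowl.
\end{enumerate}
\end{theorem}

Here too the statement is known and the proof is new. Part (b) is due to Brendle and Choi \cite{BC2}. Part (a) is contained in the classifications of Choi and Haslhofer \cite{CH1} for $n=3$ and of Bamler and Lai \cite{BL2} for all $n$.

\subsection*{Sources of ideas}
Combining a rescaling argument with a non-concentration estimate goes back to Simon \cite{Si}; see \cite{SWX} for such estimates in mean curvature flow. Our choice of scales and the subtraction of a best approximation are standard in regularity theory, see for instance \cite{Se}. The operator $L$ appears in Huisken's work \cite{Hu}, and barriers for it or for the Jacobi operator are used in \cite{BC1,BL2,Gen}. In particular, the good sign gained by subtracting a constant from $H$, which lies behind our term $-1/H$, is exploited in \cite{BC1}. Studying the rotation field modulo translations by Fourier series on the cylinder is an idea of Brendle \cite{Br} and Haslhofer \cite{Has}.

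\section{Setting}

We quote three facts from Haslhofer and Kleiner \cite{HK}, with the numbering of the arXiv version. They hold for every ancient noncollapsed flow.
\begin{enumerate}
\item[(F1)] Each $K_t$ is convex. Either $K_t$ is a static halfspace, or $H>0$ and the sets $K_t$ exhaust space \cite[Theorem 1.14]{HK}.
\item[(F2)] $|\nabla H|\le\beta H^2$ for some $\beta=\beta(\alpha)$ \cite[Theorem 1.8]{HK}.
\item[(F3)] Put $K^R_t=R^{-1}K_{R^2t}$. Every sequence $R_i\to\infty$ has a subsequence along which $K^{R_i}_t$ converges, locally smoothly for $t<0$, to a flow that is selfsimilar about the spacetime origin. The limit is a static halfspace, a round shrinking ball or a round shrinking solid cylinder (\cite[Theorems 1.12 and 1.14]{HK}, with Huisken's monotonicity formula \cite{Hu}).
\end{enumerate}

Let $M_t\subset\R^3$ be as in Theorem \ref{main} and not a static plane, so that $H>0$. It suffices to identify the flow up to an arbitrary time $t_0<T$. We normalize $t_0=0$ and $0\in M_0$, and consider only $t\le0$. The unbounded closed convex set $K_0$ contains a ray from the origin, with unit direction $e$, say. Choose coordinates $x=(y,z)\in\R^2\times\R$ with $e=(0,0,1)$. Each $K_t\supset K_0$ is closed and convex, so $K_t+se\subset K_t$ for $s\ge0$. Hence the \emph{inward} unit normal $\nu$ satisfies
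\begin{equation}\label{sign}
\langle\nu,e\rangle\ge0 .
\end{equation}

No limit in (F3) is a halfspace. Otherwise Huisken's monotone quantity centered at $(0,0)$ would be identically $1$, and the flow would be selfsimilar and hence equal to that limit. Moreover, every limit contains the ray at all negative times. So every limit is the solid cylinder about the $z$-axis, that is,
\begin{equation}\label{cyl}
K^R_t\longrightarrow\{|y|^2\le-2t\}\qquad\text{as }R\to\infty,\text{ locally smoothly for }t<0 .
\end{equation}

The surfaces $M_t$, $t\le0$, foliate the closed set $\Omega=\R^3\setminus\Int K_0$, so functions on the flow are the same as functions on $\Omega$. The \emph{arrival time} $u$ is the smooth function on $\Omega$ that equals $t$ on $M_t$. Its Euclidean gradient is $Du=\nu/H$. By \eqref{cyl}, each compact subset of $\{y\ne0\}$ lies in $R^{-1}\Omega$ for large $R$, and
\begin{equation}\label{ucyl}
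R^{-2}u(Rx)\longrightarrow-\tfrac12|y|^2\qquad\text{in }C^\infty_{\rm loc}(\{y\ne0\}).
\end{equation}

Let $\partial_t$ be the time derivative along the normal motion, and let $\nabla$ and $\Delta$ be the gradient and Laplacian of $M_t$. Define
\[
Lw=\partial_tw-\Delta w-2\langle\nabla\log H,\nabla w\rangle .
\]
A \emph{solution} will mean a smooth function $w$ on $\Omega$ with $Lw=0$. Recall that the Jacobi equation $(\partial_t-\Delta-|A|^2)\phi=0$ holds for $\phi=H$, and for $\phi=\langle X,\nu\rangle$ when $X$ is a Killing field of $\R^3$. The equation for $H$ gives $L(\phi/H)=H^{-1}(\partial_t-\Delta-|A|^2)\phi$ for every function $\phi$. Taking $\phi=\langle X,\nu\rangle$ and $\phi=1$, we get
\begin{equation}\label{L}
L(X\cdot Du)=0,\qquad L\Big(-\frac1H\Big)=\frac{|A|^2}{H}\ge\frac H2 .
\end{equation}

We write $B_R$ for the closed ball of radius $R$ about the origin, and
\[
\|w\|_R=\max_{\Omega\cap B_R}|w| .
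\]
Constants $C$ may depend on the flow, but not on scales or indices.

\begin{lemma}\label{size}
Let $0<\delta\le1$. For all sufficiently large $R$, the following hold at every point of $\Omega\cap B_{2R}$:
\begin{enumerate}
\item[(a)] if $u\ge-\delta^2R^2$, then $1/H\le2\delta R/\alpha$;
\item[(b)] if $u\le-\delta^2R^2$, then $|y|>\delta R$.
\end{enumerate}
In particular, $\|Du\|_R\le2R/\alpha$ for large $R$.
\end{lemma}

\begin{proof}
By \eqref{cyl}, $K^R_{-\delta^2}$ converges to the solid cylinder of radius $\sqrt2\,\delta$. So for large $R$ it contains no ball of radius $2\delta$ that meets $B_2$. The same is then true of the smaller sets $K^R_t$, $t\ge-\delta^2$, and noncollapsing gives (a). Also, for large $R$ the interior of $K^R_{-\delta^2}$ contains $B_2\cap\{|y|\le\delta\}$, which gives (b). For the last claim take $\delta=1$: by (b), $u>-R^2$ on $\Omega\cap B_R$, so (a) applies there.
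\end{proof}

\section{Blowing down solutions}

\begin{lemma}[non-concentration]\label{noncon}
Let $C_0=4+16\beta/\alpha$ and $0<\delta\le1$. For all sufficiently large $R$, every solution $w$ satisfies
\[
\|w\|_R\le\max_{\Omega\cap B_{2R}\cap\{|y|\ge\delta R\}}|w|+C_0\,\delta\,\|w\|_{2R}.
\]
\end{lemma}

\begin{proof}
Take $R$ as in Lemma \ref{size}, and rescale parabolically so that $R=1$. This preserves $\alpha$, $\beta$ and the equation $Lw=0$. Let $S$ be the maximum on the right hand side, and let $p\in\Omega\cap B_1$. If $u(p)\le-\delta^2$, then $|w(p)|\le S$ by Lemma \ref{size}(b). Otherwise $p$ lies in the compact set
\[
Q=\{x\in M_t:\ |x-p|\le1,\ -\delta^2\le t\le0\}\subset\Omega\cap B_2 .
\]
On $Q$ consider the barrier
\[
\psi=|x-p|^2+4(t+\delta^2)+8\beta\Big(\frac{2\delta}{\alpha}-\frac1H\Big).
\]
We have $\psi\ge|x-p|^2$ by Lemma \ref{size}(a), and $\psi(p)\le C_0\delta$. Since $(\partial_t-\Delta)|x-p|^2=-4$, it follows from (F2) and \eqref{L} that
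\[
L\psi=-4\,\frac{\langle\nabla H,x-p\rangle}{H}+8\beta\,\frac{|A|^2}{H}\ \ge\ -4\beta H+4\beta H=0 .
\]
The inequalities $\pm w\le S+\|w\|_2\,\psi$ hold on the parabolic boundary of $Q$. Indeed, where $t=-\delta^2$ we have $|w|\le S$ by Lemma \ref{size}(b), and where $|x-p|=1$ we have $\psi\ge1$. By the maximum principle they hold on all of $Q$. Evaluating at $p$ proves the lemma.
\end{proof}

\begin{lemma}[blow-down]\label{blow}
Let $d\in\{1,2\}$, let $R_i\to\infty$, and let $w_i$ be solutions with
\[
\|w_i\|_{2^jR_i}\le C\,2^{jd}\qquad\text{for all $i$ and all integers }j\ge0 .
\]
After passing to a subsequence, $w_i(R_ix)$ converges in $C^\infty_{\rm loc}(\{y\ne0\})$ to a function $v(x)$. Moreover:
\begin{enumerate}
\item[(a)] if $v=0$, then $\|w_i\|_{R_i}\to0$;
\item[(b)] if $d=1$, or if $\partial_zv=0$, then $v$ is an affine function of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
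The functions $w_i(R_ix)$ are locally uniformly bounded, and they solve $Lw=0$ on the rescaled flows. These flows converge smoothly to the shrinking cylinder, on which $\nabla H=0$. By interior parabolic estimates, a subsequence converges to a solution $v$ of the heat equation on the shrinking cylinder. Writing $y=r(\cos\theta,\sin\theta)$ with $r=\sqrt{-2t}$, we have
\[
v_t=v_{zz}+r^{-2}v_{\theta\theta},\qquad |v|\le C(1+|z|+r)^d\qquad(t<0).
\]

(a) If $v=0$, Lemma \ref{noncon} gives $\limsup_i\|w_i\|_{R_i}\le C\delta$ for every $\delta\in(0,1]$, with $C$ independent of $\delta$.

(b) Expand $v$ in a Fourier series, in the form
\[
v=\sum_{l\in\mathbb Z}r^{l^2}g_l(z,t)\exp(\mathrm il\theta).
\]
Since $r_t=-1/r$, each $g_l$ solves $g_t=g_{zz}$ on $\R\times(-\infty,0)$, and $|g_l|\le Cr^{-l^2}(1+|z|+r)^d$. As the growth in $z$ is polynomial, $g_l(\cdot,t)$ is the convolution of $g_l(\cdot,s)$ with the heat kernel, for any $s<t$. Differentiating the kernel gives, for fixed $(z,t)$,
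\[
|\partial_z^jg_l(z,t)|=O\big(|s|^{(d-j-l^2)/2}\big)\qquad\text{as }s\to-\infty .
\]
Hence $\partial_z^jg_l=0$ whenever $j+l^2>d$. Under either hypothesis of (b), we conclude that $g_l=0$ for $|l|\ge2$, that $\partial_zg_{\pm1}=0$, and that $\partial_z^2g_0=0$. By the heat equation, no $g_l$ depends on $t$. So $v$ is a linear combination of $1$, $z$, $r\cos\theta$ and $r\sin\theta$.
\end{proof}

To obtain the growth hypothesis of Lemma \ref{blow}, we choose scales as follows. Suppose that $m(R)\ge0$ is nondecreasing, not identically zero, and $O(R^d)$ as $R\to\infty$. For each large integer $i$, pick $R_i\ge i$ at which $R^{-d}m(R)$ is at least half of its supremum over $[i,\infty)$. Then
\begin{equation}\label{scales}
m(R_i)>0,\qquad m(2^jR_i)\le2\cdot2^{jd}\,m(R_i)\quad\text{for all }j\ge0 .
\end{equation}

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: $\partial_zu$ is constant}
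By \eqref{sign} and \eqref{L}, $\partial_zu=\langle\nu,e\rangle/H$ is a nonnegative solution. Let $c=\partial_zu(0)$, and let $m(R)$ be the oscillation of $\partial_zu$ on $\Omega\cap B_R$. By Lemma \ref{size}, $m(R)=O(R)$.

Suppose that $m\not\equiv0$. Choose $R_i$ as in \eqref{scales} with $d=1$, and put
\[
w_i=\frac{\partial_zu-c}{m(R_i)} .
\]
Then $\|w_i\|_{2^jR_i}\le2^{j+1}$, so Lemma \ref{blow}(b) gives an affine limit $v$. Since $w_i\ge-c/m(R_i)$ and $m$ is nondecreasing, $v$ is bounded below. Hence $v$ is a constant $a$. Lemma \ref{blow}(a), applied to $w_i-a$, now gives $\|w_i-a\|_{R_i}\to0$. This is impossible, because $w_i$ has oscillation $1$ on $\Omega\cap B_{R_i}$. Therefore
\begin{equation}\label{transl}
\partial_zu\equiv c\ge0,\qquad\text{that is,}\qquad\langle\nu,e\rangle=cH .
\end{equation}

\subsection*{Step 2: the flow is rotationally symmetric}
Put
\[
\omega=y_1\partial_{y_2}u-y_2\partial_{y_1}u,\qquad W=\{a+b\cdot D_yu:\ a\in\R,\ b\in\R^2\}.
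\]
By \eqref{L}, $\omega$ and the elements of $W$ are solutions, and by \eqref{transl} their $z$-derivatives vanish. We claim that $\omega\in W$.

There is $R_0$ such that, for all $R\ge R_0$ and all $a$ and $b$,
\begin{equation}\label{norm}
|a|+\tfrac12R|b|\le\|a+b\cdot D_yu\|_R\le|a|+\tfrac2\alpha R|b| .
\end{equation}
The upper bound is Lemma \ref{size}. The lower bound follows from \eqref{ucyl}, by evaluating at the points $(\pm Rb/|b|,0)$ if $b\ne0$. In particular, $\|\cdot\|_R$ is a norm on $W$, and
\begin{equation}\label{linear}
\|f\|_{2^jR}\le C\,2^j\|f\|_R\qquad\text{for }f\in W,\ R\ge R_0,\ j\ge0 .
\end{equation}
For $R\ge R_0$ let
\[
m(R)=\min_{f\in W}\|\omega-f\|_R ,
\]
and let $f_R\in W$ be a minimizer. The function $m$ is nondecreasing, and $m(R)\le\|\omega\|_R=O(R^2)$. If $m\equiv0$, then all $f_R$ agree on $\Omega\cap B_{R_0}$. They are then equal, and $\omega\in W$.

Suppose instead that $m\not\equiv0$. Choose $R_i$ as in \eqref{scales} with $d=2$, and put
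\[
w_i=\frac{\omega-f_{R_i}}{m(R_i)} .
\]
For $k\ge1$, the triangle inequality gives
\[
\|f_{2^kR_i}-f_{2^{k-1}R_i}\|_{2^{k-1}R_i}\le2m(2^kR_i)\le4^{k+1}m(R_i).
\]
Summing over $k$ and using \eqref{linear}, we obtain
\[
\|w_i\|_{2^jR_i}\le\frac{m(2^jR_i)}{m(R_i)}+C\sum_{k=1}^j2^{j-k}4^k\le C\,4^j .
\]
Since $\partial_zw_i=0$, Lemma \ref{blow}(b) gives a limit of the form $v=a+b\cdot y$. By \eqref{ucyl}, the functions $h_i=a-R_i^{-1}\,b\cdot D_yu\in W$ also satisfy $h_i(R_ix)\to v(x)$, and $\|h_i\|_{2^jR_i}\le C2^j$ by \eqref{norm}. So Lemma \ref{blow}(a) gives $\|w_i-h_i\|_{R_i}\to0$. But $\|w_i-h_i\|_{R_i}\ge1$ by the definition of $m$. This contradiction proves the claim.

Thus $\omega=a+b\cdot D_yu$ for some $a$ and $b$. In other words $X\cdot Du\equiv a$, where $X=(-y_2-b_1,\,y_1-b_2,\,0)$ generates the rotations about a vertical line. By \eqref{cyl}, the large circular orbits of $X$ in the plane $\{z=0\}$ lie in $\Omega$. At a maximum of $u$ on such an orbit we find $a=0$. Hence $X$ is tangent to every $M_t$, and the flow is rotationally symmetric about that line.

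\subsection*{Step 3: conclusion}
If $c=0$, then $e$ is tangent to $M_t$ by \eqref{transl}. The convex sets $K_t$ are then solid round cylinders about a fixed axis, so the flow is the round shrinking cylinder.

If $c>0$, we rescale so that $c=1$. Then $\langle\nu,e\rangle=H>0$. By convexity and Step 2, $M_t$ is the graph of a smooth radial function $F$ over an open disc or the whole plane, and \eqref{transl} reads
\[
\operatorname{div}\frac{DF}{\sqrt{1+|DF|^2}}=\frac1{\sqrt{1+|DF|^2}} .
\]
The unit speed bowl with the same axis is the graph of an entire radial solution $F_0$ of this equation. On each closed disc centered on the axis and contained in the domain of $F$, the difference $F-F_0$ is constant on the boundary, and hence constant by the comparison principle. Since $M_t$ is closed, it is a vertical translate of the whole bowl. Its tip moves with speed $H=\langle\nu,e\rangle=1$, so the flow is the translating bowl. \qed

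\section{Proof of Theorem \ref{general}}\label{higher}

Facts (F1)--(F3) hold in $\R^{n+1}$, and we choose the direction $e$ as before. The limits in (F3) are now cylinders $\{|y|^2\le-2qt\}$, for an orthogonal splitting $x=(y,z)\in\R^{q+1}\times\R^{n-q}$ with $1\le q\le n-1$. We do not need to know that the limit is unique. Given $R_i\to\infty$, we pass to a subsequence with a single limit and use Lemmas \ref{size}--\ref{blow} along it. Their proofs change only in the following constants.
\begin{itemize}
\item In Lemma \ref{size}, replace the radius $2\delta$ by $n\delta>\sqrt{2q}\,\delta$. The bound $\|Du\|_R\le nR/\alpha$ holds for all large $R$, since it holds along a subsequence of every sequence $R_i\to\infty$.
\item In Lemma \ref{noncon}, use $|A|^2\ge H^2/n$ and the barrier
\[
\psi=|x-p|^2+2n(t+\delta^2)+4n\beta\Big(\frac{n\delta}{\alpha}-\frac1H\Big).
\]
This gives $C_0=2n+4n^2\beta/\alpha$.
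\item In Lemma \ref{blow}, put $r=\sqrt{-2qt}$ and expand in spherical harmonics on $S^q$. For harmonics of degree $l$, the exponent $l^2$ becomes $l(l+q-1)/q$. This equals $0$ for $l=0$, equals $1$ for $l=1$, and exceeds $2$ for $l\ge2$, which is all that was used.
\end{itemize}

(a) Step 1, applied to $e\cdot Du$, gives $\langle\nu,e\rangle=cH$ for $t\le t_0$. The pairs $(e,c)\in\R^{n+1}\times\R$ that satisfy this identity form a nonzero vector space, which decreases as $t_0$ increases. So one nonzero pair works for all $t<T$. If $c=0$, the flow splits off the line $\R e$. Otherwise it translates with velocity $e/c$.

(b) Uniform two-convexity means that the two smallest principal curvatures satisfy $\lambda_1+\lambda_2\ge\gamma H$ for some $\gamma>0$. This passes to limits and forces $q=n-1$, so the $z$-axis is $\R e$. For each skew-symmetric $n\times n$ matrix $J$, the proof of the claim in Step 2 applies to $\omega=Jy\cdot D_yu$. The only change is that the limit in \eqref{ucyl} is $-|y|^2/(2q)$, so that $\frac12$ becomes $\frac1{2q}$ in \eqref{norm} and $h_i=a-qR_i^{-1}\,b\cdot D_yu$. We obtain a Killing field $X=(Jy-b,0)$ and a constant $a$ with $\langle X,\nu\rangle=aH$.

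The section $\Sigma=K_{-1}\cap\{z=0\}$ is convex, and $0\in\Int K_{-1}$. By \eqref{cyl}, $\Sigma$ contains no ray, so it is compact. The field $X$ is tangent to $\{z=0\}$ and divergence free, and its inward normal component along $\partial\Sigma$ has the sign of $a$. By the divergence theorem, $a=0$. The isometries generated by $X$ therefore preserve every $K_t$. In particular they preserve $\Sigma$ and fix its centroid $y_0$, so $X=(J(y-y_0),0)$. Since $y_0$ does not depend on $J$, the flow is rotationally symmetric, and Step 3 applies unchanged. \qed

\begin{thebibliography}{CHH22}

\bibitem[AW94]{AW} S. Altschuler and L. Wu, \emph{Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle}, Calc. Var. Partial Differential Equations 2 (1994).

\bibitem[ADS19]{ADS} S. Angenent, P. Daskalopoulos and N. Sesum, \emph{Unique asymptotics of ancient convex mean curvature flow solutions}, J. Differential Geom. 111 (2019).

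\bibitem[BL25a]{BL1} R. Bamler and Y. Lai, \emph{The PDE-ODI principle and cylindrical mean curvature flows}, arXiv:2512.25050.

\bibitem[BL25b]{BL2} R. Bamler and Y. Lai, \emph{Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture}, arXiv:2512.24524.

\bibitem[Br13]{Br} S. Brendle, \emph{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. 194 (2013).

\bibitem[BC19]{BC1} S. Brendle and K. Choi, \emph{Uniqueness of convex ancient solutions to mean curvature flow in $\R^3$}, Invent. Math. 217 (2019).

\bibitem[BC21]{BC2} S. Brendle and K. Choi, \emph{Uniqueness of convex ancient solutions to mean curvature flow in higher dimensions}, Geom. Topol. 25 (2021).

\bibitem[CH24]{CH1} K. Choi and R. Haslhofer, \emph{Classification of ancient noncollapsed flows in $\R^4$}, arXiv:2412.10581.

\bibitem[CH25]{CH2} K. Choi and R. Haslhofer, \emph{Revisiting ancient noncollapsed flows in $\R^3$}, arXiv:2501.06542.

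\bibitem[CH26]{CH3} K. Choi and R. Haslhofer, \emph{Ancient cylindrical flows with fast or slow convergence}, arXiv:2608.30787.

\bibitem[CHH22]{CHH} K. Choi, R. Haslhofer and O. Hershkovits, \emph{Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness}, Acta Math. 228 (2022).

\bibitem[Gen26]{Gen} \emph{Generic mean curvature flow has finitely many singularities}, preprint, arXiv:2610.12763.

\bibitem[Ham95]{Ham} R. Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. 41 (1995).

\bibitem[Has15]{Has} R. Haslhofer, \emph{Uniqueness of the bowl soliton}, Geom. Topol. 19 (2015).

\bibitem[HK17]{HK} R. Haslhofer and B. Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. 70 (2017); arXiv:1304.0926.

\bibitem[Hu90]{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).

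\bibitem[MZ98]{MZ} F. Merle and H. Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. 51 (1998).

\bibitem[Se15]{Se} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem[Si93]{Si} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993).

\bibitem[SWX25]{SWX} A. Sun, Z. Wang and J. Xue, \emph{Passing through nondegenerate singularities of mean curvature flows}, preprint (2025).

\bibitem[Wa11]{Wa} X.-J. Wang, \emph{Convex solutions to the mean curvature flow}, Ann. of Math. 173 (2011).

\end{thebibliography}

\end{document}
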